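# Recurrence analysis of extreme mass ratio inspirals in strong noise: a criterion with optimal noise thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recurrence criterion proposed for extreme mass ratio inspirals was found to reveal determinism up to a noise-to-signal ratio of about 40%. We study how far this limit can be moved with $N$ data points. We prove that no choice of the critical value of the indicator $DET$ works beyond noise levels of order $N^{1/8}$. We then give a recurrence criterion with a guaranteed false alarm probability. It works up to order $N^{1/4}$ for every well sampled orbit, chaotic or not, with or without dissipation, and up to order $(N/\ln N)^{1/2}$ for regular geodesics. For flows with a horseshoe whose periods satisfy a generic condition, no method can improve the exponent $1/4$, not even matched filtering. For hyperbolic maps whose first correlation is of order $k$, the threshold is exactly of order $N^{1/(2k)}$, and the same criterion attains it.

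*Keywords:* black holes; chaos; recurrence analysis

## 1. Introduction

A stellar compact object spiraling into a supermassive black hole forms an extreme mass ratio inspiral (EMRI), one of the main targets of LISA [1]. The standard templates for these systems rely on the integrability of Kerr geodesics. Integrability can be broken by the spin of the small body [2], by surrounding matter, or by a deformation of the central object. Thus, one would like to recognize a deterministic signal without a model of its source.

Lukes-Gerakopoulos and Kopáček [3] approached this problem by recurrence quantification analysis (RQA). They added uniform noise to orbits in the Manko, Sanabria-Gómez, Manko (MSM) spacetime, and called a series deterministic if $DET\ge0.6$ at the recurrence rate $RR=0.02$. On 2000 data points this worked up to a noise-to-signal ratio $NS\approx40\%$, for regular and chaotic orbits alike. They expected that tuning would raise the limit, and they left frequency dependent noise open.

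Since then, recurrences have been used to find chaos in waveforms [4] and to locate resonances [5]. Pánis, Adámek and Marwan [6] improved the performance of $DET$ in strong noise by averaging it over recurrence rates, and learned classifiers have also been proposed [7]. These studies are numerical. Analytical studies of noise in RQA include Refs. [8, 9].

In statistics, recurrence counts underlie the BDS test [10]. Diks and Panchenko [11] introduced a smoothed quadratic statistic calibrated by permutations, which we adopt below. The rates $(N/\ln N)^{1/2}$ and $N^{1/4}$ are those of the classical periodogram [12] and serial correlation [13] tests. However, those tests look only at the power spectrum, which for a chaotic signal may be white.

Limits valid for all tests were obtained by Lev, Peled and Peres [14] for several signal spaces, including a fourth-power law for signals with arbitrary signs. For independent observations of a weak signal it is known that the required sample size grows as the $2k$th power of the noise level, where $k$ is the order of the first informative moment [15, 16]. Related bounds exist for a Markovian alignment model [17].

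The present work establishes such laws for a single orbit of a dynamical system. To our knowledge, the following results are new:

- a barrier for $DET$ and for its averaged version (Theorem 1);
- a finite-$N$ detection guarantee that needs neither stationarity nor ergodicity, and covers every non-degenerate orbit of a Lipschitz system (Theorem 2 and its corollaries);
- matching impossibility results for chaotic flows and maps (Theorems 3 and 4).

All results are analytical.

Sec. 2 describes the data and Sec. 3 the recurrence indicators. Sec. 4 gives the criterion and applies it to geodesics, to inspirals and to chaos with a white spectrum. Sec. 5 contains the conclusions. The three impossibility proofs are in the appendices.

## 2. Signal and noise

The data are
$$y_t=s_t+\sigma\xi_t,\qquad t=1,\dots,N. \tag{1}$$
The signal $s_t$ is an observable of the orbit, e.g. the coordinate $\rho$, sampled with step $\Delta\tau$. We choose units in which $|s_t|\le1$, and denote the sample variance of the signal by $v$.

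The $\xi_t$ are independent and identically distributed (i.i.d.), with $\mathbb E\xi=0$, $\mathbb E\xi^2=1$ and $\mathbb E\xi^4\le\kappa$. Neither $\sigma$ nor the law of $\xi$ is known to the observer. For uniform noise the ratio used in Ref. [3] is $NS=\sqrt3\,\sigma/\mathrm{mean}|s_t|$, so $NS$ is proportional to $\sigma$. A *false alarm* is a detection claimed on an i.i.d. series.

Time indices are taken modulo $N$. For a list $n=(n_0,\dots,n_{m-1})$ of non-negative integers with sum $|n|$, and for $1\le j<N$, we define
$$\Gamma_n=\frac1N\sum_t\prod_{a=0}^{m-1}s_{t+a}^{n_a}-\prod_{a=0}^{m-1}\Big(\frac1N\sum_t s_t^{n_a}\Big),\qquad \hat s_j=\frac1N\sum_t s_te^{-2\pi ijt/N}. \tag{2}$$
We call $\Gamma_n$ a correlation of order $|n|$. For instance, $\Gamma_{(1,1)}$ is the autocovariance at unit lag.

The impossibility results use two standard facts. Let $P,Q$ be two laws of the data and let $1+\chi^2=\int(dP/dQ)^2dQ$. By Pinsker's and Jensen's inequalities, every test obeys
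$$|P(\text{detection})-Q(\text{detection})|\le\sqrt{\tfrac12\ln(1+\chi^2)}. \tag{3}$$
If the noise is Gaussian, $Q$ is pure noise, and $P$ contains a random signal $s$, then [14]
$$1+\chi^2=\mathbb E\exp\Big(\sigma^{-2}\sum_ts_ts'_t\Big), \tag{4}$$
where $s'$ is an independent copy of $s$.

## 3. Recurrence analysis

### 3.1. The indicator DET

Let $\mathbf y_t=(y_t,\dots,y_{t+\mathcal N-1})$ be the delay vectors, and let $\mathbf R_{tt'}=\Theta(\varepsilon-\|\mathbf y_t-\mathbf y_{t'}\|)$ be the recurrence matrix [18] in the Euclidean or the maximum norm. Put
$$C_l(\varepsilon)=\frac1{N^2}\sum_{t,t'}\prod_{a=0}^{l-1}\mathbf R_{t+a,t'+a}.$$
Then, with the usual minimal line length $l_{\min}=2$,
$$RR=C_1,\qquad DET=(2C_2-C_3)/C_1. \tag{5}$$
At fixed $RR$, other conventions for the borders and the main diagonal change these values by $O(1/N)$.

Let $\overline{DET}$ be the average of $DET$ over a fixed finite set of recurrence rates in $(0,1)$, with $\varepsilon$ tuned to each rate. This covers the indicator of Ref. [3] and, for unit delay, that of Ref. [6].

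**Theorem 1.** *Let the noise be uniform or Gaussian, let $\mathcal N$ be fixed, and let the signal be arbitrary. Draw $s^*_t$ independently and uniformly from the list $s_1,\dots,s_N$, so that $y^*_t=s_t^*+\sigma\xi_t$ is an i.i.d. series. If $N\to\infty$ and $\sigma/N^{1/8}\to\infty$, then*
$$\sup_z\big|\mathbb P(\overline{DET}(y)\ge z)-\mathbb P(\overline{DET}(y^*)\ge z)\big|\to0.$$

The proof is in Appendix A. Beyond $N^{1/8}$, therefore, any critical value gives detections no more often than false alarms. The reason is that the norm is even in each coordinate, so correlations shift $DET$ only by $O(\sigma^{-4})$, while $DET$ fluctuates by $N^{-1/2}$.

### 3.2. Smoothed indicators

Averaging the recurrence matrix of the scalar series over a Rayleigh distributed threshold gives
$$K_{tt'}=e^{-(y_t-y_{t'})^2/2\varepsilon^2}.$$
Let $r_t=N^{-1}\sum_{t'}K_{tt'}$ be the local recurrence rates and $\bar r$ their mean. We use the indicators
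$$D_1^2=\max_{1\le j<N}\frac1{N^2}\sum_{t,t'}K_{tt'}\cos\frac{2\pi j(t-t')}N, \tag{6}$$
$$D_m^2=\frac1{N^2}\sum_{t,t'}\prod_{a=0}^{m-1}K_{t+a,t'+a}-\frac2N\sum_t\prod_{a=0}^{m-1}r_{t+a}+\bar r^{\,m},\qquad m\ge2. \tag{7}$$
The first is the highest peak of a recurrence spectrum, cf. Ref. [19]. The second measures diagonal lines of length $m$. Apart from diagonal and border terms, it is the statistic of Ref. [11].

Both indicators are built from norms. Let $\mathcal G$ be the centered Gaussian measure of variance $\varepsilon^{-2}$, and let $\varphi(y)\in L^2(\mathcal G)$ be the function $u\mapsto e^{iuy}$. These are unit vectors with $\langle\varphi(y_t),\varphi(y_{t'})\rangle=K_{tt'}\in[0,1]$. Set
$$X_t=\varphi(y_t)\otimes\dots\otimes\varphi(y_{t+m-1}),\quad U=\frac1N\sum_tX_t,\quad V_j=\frac1N\sum_te^{-2\pi ijt/N}\varphi(y_t).$$
Expanding the squares shows that
$$D_1=\max_{1\le j<N}\|V_j\|,\qquad D_m=\|U-V_0^{\otimes m}\|. \tag{8}$$
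For i.i.d. data $D_m^2$ with $m\ge2$ is only of order $1/N$, as shown below. This is the origin of the gain over $DET$.

## 4. RQA discerning determinism from strong noise

Fix a false alarm probability $\alpha$. Our *operational criterion* is the following.

1. Set $\varepsilon$ to the smallest integer power of 2 not below the sample standard deviation of the data. Constant data give no detection.
2. Let $p_m$ be the fraction of permutations of the data whose $D_m$ is at least the observed one.
3. Claim a deterministic component if $p_m\le\alpha/[m(m+1)]$ for some $m\le N/2$.

The permutations can be avoided by claiming a detection when $D_m\ge D_m^*$ for some $m\le N/2$, where
$$D_1^*=\frac{1+2\sqrt{\ln(2N/\alpha)}}{\sqrt N},\qquad D_m^*=\frac m{\sqrt N}\Big(3+2\sqrt{\ln\tfrac{m(m+1)}\alpha}\Big)\quad(m\ge2). \tag{9}$$
The next theorem holds for both versions.

**Theorem 2.** *For any i.i.d. series and any $N$, the false alarm probability is at most $\alpha$. Moreover, given $\beta,\gamma\in(0,1)$ and integers $m,k\ge2$, there is $c>0$, depending only on $\alpha,\beta,\gamma,\kappa,m,k$, such that a signal is detected with probability at least $1-\beta$ in each of the following cases:*

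*(a) $|\Gamma_n|\ge\gamma$ for some list $n$ of length $m$ with $|n|\le k$, and $1+\sigma\le c\,N^{1/(2k)}$;*

*(b) $|\hat s_j|\ge\gamma$ for some $j$, and $1+\sigma\le c\,(N/\ln N)^{1/2}$.*

The criterion does not need to know $m$, $k$, or which case occurs.

*Proof.* An i.i.d. series is exchangeable, so $\mathbb P(p_m\le x)\le x$. Since $\sum_m1/[m(m+1)]=1$, the first claim follows for the permutation version. Step 1 extends it to the version (9).

*Step 1: $D_m\ge D_m^*$ implies $p_m\le\alpha/[m(m+1)]$.* We bound the permutation quantiles by concentration, as is done for independent samples in Ref. [20]. The bounded difference inequality for permutations [21] states the following. If a transposition changes a function of a uniform random permutation of $N$ objects by at most $b$, then the function exceeds its mean by $b\sqrt{Nx/2}$ or more with probability at most $e^{-x}$.

Permutations leave $\varepsilon$ and $V_0$ unchanged. For $m\ge2$, a transposition changes at most $2m$ of the $X_t$, each by at most $\sqrt2$. Hence we may take $b=2\sqrt2\,m/N$.

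To bound the mean, consider $\langle X_t-V_0^{\otimes m},X_{t'}-V_0^{\otimes m}\rangle\in[-2,2]$. Each block overlaps at most $2m-1$ blocks. For disjoint blocks this product would have zero mean if the $2m$ entries were drawn with replacement. Drawing without replacement differs from that by at most $m(2m-1)/N$ in total variation. Therefore
$$\mathbb E_{\rm perm}D_m^2\le\frac{2(2m-1)+4m(2m-1)}N\le\frac{9m^2}N,$$
which gives $D_m^*$.

For $m=1$, the phase factors sum to zero and $K\ge0$, so $\mathbb E_{\rm perm}\|V_j\|^2\le1/N$. Here $b=2\sqrt2/N$, and a union bound over $j$ gives $D_1^*$.

*Step 2: the threshold $\varepsilon$.* By decreasing $c$ we may assume that $N$ exceeds any given constant. Both terms of $\Gamma_n$ lie within $|n|\sqrt v$ of $\bar s^{|n|}$, where $\bar s$ is the mean of the signal. Also $|\hat s_j|\le\sqrt v$. Thus, in both cases $\sqrt v\ge\gamma/2k$.

The sample variance $\hat v$ of the data satisfies
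$$\mathbb E|\hat v-v-\sigma^2|\le\frac{2\sigma\sqrt v+\sigma^2\sqrt\kappa}{\sqrt N}+\frac{\sigma^2}N\le\frac{(2+\sqrt\kappa)(v+\sigma^2)}{\sqrt N}.$$
So $\hat v/(v+\sigma^2)\in[1/2,3/2]$ with probability at least $1-\beta/2$. On this event $\varepsilon$ takes one of at most two non-random values, and
$$c_0(1+\sigma)\le\varepsilon\le3(1+\sigma) \tag{10}$$
with $c_0=c_0(\gamma,k)>0$. We fix one of these values.

*Step 3: fluctuations.* In case (a) let $\bar D=\|\mathbb EU-(\mathbb EV_0)^{\otimes m}\|$, where the means are over the noise. Then
$$|D_m-\bar D|\le\|U-\mathbb EU\|+m\|V_0-\mathbb EV_0\|.$$
Disjoint blocks are independent, so the right side has mean at most $(\sqrt{2m-1}+m)/\sqrt N\le2m/\sqrt N$. By Markov's inequality, with probability at least $1-\beta/4$,
$$D_m\ge\bar D-\frac{8m}{\beta\sqrt N}. \tag{11}$$
In case (b) the same bound holds with $m=1$ and $\bar D=\|\mathbb EV_j\|$.

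*Step 4: the contribution of the signal.* In case (a),
$$\bar D^2=\int|\Delta(u)|^2\prod_a|\mathbb Ee^{i\sigma u_a\xi}|^2\,d\mathcal G(u_a),$$
$$\Delta(u)=\frac1N\sum_t\prod_ae^{iu_as_{t+a}}-\prod_a\frac1N\sum_te^{iu_as_t}=\sum_n\frac{i^{|n|}\Gamma_n}{n!}u^n,$$
in multi-index notation. We restrict the integral to $u=hz$ with $z\in[-1,1]^m$ and $h=h_0/(1+\sigma)$, where $h_0\le1$ is a constant. There $|\mathbb Ee^{i\sigma u_a\xi}|\ge1-\sigma^2u_a^2/2\ge1/2$. By (10), the Gaussian measure has a density in $z$ that is bounded below in terms of $h_0,c_0,m$.

The Taylor polynomial of $\Delta(hz)$ of degree $k$ has a coefficient of modulus at least $\gamma h^k/k!$. All norms on the space of such polynomials are equivalent, so its $L^2$ norm on the cube is at least $c_1h^k$. The remainder is at most $2(mh)^{k+1}/(k+1)!$, so its norm is at most $c_2h^{k+1}$. The constants $c_1,c_2$ do not depend on $h_0$. Choosing $h_0=\min(1,c_1/2c_2)$ gives
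$$\bar D\ge c_3(1+\sigma)^{-k}. \tag{12}$$

In case (b) we have instead $\Delta(u)=N^{-1}\sum_te^{-2\pi ijt/N}e^{ius_t}$, and $|\Delta(u)-iu\hat s_j|\le u^2/2$. The same argument gives (12) with exponent $-1$.

For small $c$, Eqs. (11) and (12) imply $D_m\ge D_m^*$. The total failure probability is at most $\beta/2+2\cdot\beta/4=\beta$. ∎

### 4.1. Geodesic case

A regular geodesic gives a quasiperiodic sequence. Unless it is constant, this sequence has a spectral line of some amplitude $a\ne0$ at a non-zero frequency. At the nearest frequency $j/N$ one has $|\hat s_j|\ge2|a|/\pi-o(1)$, so case (b) applies.

This rate is classically optimal. Take $s_t=\cos(2\pi jt/N)$ with $j$ uniform among the $J$ integers in $[1,N/2)$. Eq. (4) gives $\chi^2=(e^{N/2\sigma^2}-1)/J$, which tends to zero for $\sigma\ge(N/\ln N)^{1/2}$.

A chaotic orbit need not have a spectral line, but it is enough that the sampling resolves the motion.

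**Corollary 1.** *Suppose that $v\ge v_0>0$ and $(\Delta\tau\max|ds/d\tau|)^2+4/N\le v$. Then the signal is detected with probability at least $1-\beta$ whenever $1+\sigma\le cN^{1/4}$, where $c$ depends only on $\alpha,\beta,\kappa,v_0$.*

*Proof.* We have $\Gamma_{(1,1)}=v-\frac1{2N}\sum_t(s_{t+1}-s_t)^2\ge v/2$. The term $4/N$ in the hypothesis accounts for the step from $t=N$ to $t=1$. Apply Theorem 2(a) with $m=k=2$. ∎

One might hope to do better with full knowledge of the spacetime. We show that chaos prevents this.

Let $\Phi^\tau$ be a smooth flow, such as the geodesic motion on the meridian plane, and let $S$ be the shift on two-sided binary sequences $\omega$. By a *horseshoe* we mean a family of distinct points $x(\omega)$ and return times $T(\omega)>0$ such that
$$\Phi^{T(\omega)}x(\omega)=x(S\omega),$$
and such that $x$ and $T$ change by at most $A\theta^r$, with $\theta<1$, when only symbols outside $[-r,r]$ are changed. By the Smale–Birkhoff theorem, a horseshoe exists near any transverse homoclinic orbit of a hyperbolic periodic orbit [22].

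Let $T_0,T_1$ be the return times of the two constant sequences. We assume that, for some $c',P>0$,
$$\mathrm{dist}(jT_0/T_1,\mathbb Z)\ge c'j^{-P},\qquad j=1,2,\dots \tag{13}$$
Almost every ratio has this property. Its use is borrowed from Dolgopyat's work on rapid mixing [23].

**Theorem 3.** *Consider a horseshoe satisfying (13), a smooth observable $g$ with $|g|\le1$ along its orbits, and the signals $s_t=g(\Phi^{t\Delta\tau}x(\omega))$. Fix $\Delta\tau>0$ and $\eta>0$, and let the noise be Gaussian with $\sigma\ge N^{1/4+\eta}$. Take any test whose false alarm probability is at most $\alpha$ on Gaussian white noise of variance $\sigma^2$ and any constant mean. Then some orbit of the horseshoe is detected with probability at most $\alpha+o(1)$ as $N\to\infty$.*

The proof is in Appendix B. The test may use $\Phi$, $g$ and $\sigma$, so matched filtering with a complete bank of chaotic templates is included.

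The orbits used in the proof spend a fixed fraction of time near each of the two periodic orbits. If $g$ is non-constant on one of these and $\Delta\tau$ is small, they satisfy Corollary 1 for large $N$. Their critical exponent is then exactly $1/4$. In particular, they remain undetectable when their matched filter signal-to-noise ratio $\sqrt{Nv}/\sigma$ grows like $N^{1/4-\eta}$. Thus, the equality of the regular and chaotic thresholds seen in Ref. [3] does not hold for optimal detection.

### 4.2. Inspiraling case

Theorem 2 and Corollary 1 concern one finite sequence and assume no invariant measure. Hence they hold unchanged under radiation reaction, for any mass ratio.

If the motion is undersampled, the low order correlations may vanish. The next result shows that determinism itself forces a correlation of bounded order.

**Corollary 2.** *Let $x_{t+1}=F(x_t)$ and $s_t=g(x_t)$, with $x_t\in[0,1]^d$. Let $F$ and $g$ have Lipschitz constant $\Lambda\ge1$ in the maximum norm on the visited states. Suppose that, for some $\delta\in(0,1]$, the fraction of pairs $(t,t')$ with $|s_t-s_{t'}|\le2\delta$ is at most $\Lambda^{-d}/2$. Then the signal is detected with probability at least $1-\beta$ whenever $1+\sigma\le cN^{1/(2k)}$. Here $k$ depends only on $d,\Lambda,\delta$, and $c>0$ only on these and $\alpha,\beta,\kappa$.*

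*Proof.* Choose $m$ with $2^{-m}\le(\delta/2)^d/8$. We may assume $N\ge2m$. Cut the cube into at most $M=(2\Lambda^m/\delta)^d$ cells of side at most $\delta\Lambda^{-m}$. Two states in the same cell produce blocks of $m$ signal values that differ by at most $\delta$ in each entry.

At least $N/2$ blocks do not wrap around the end of the series. By the Cauchy–Schwarz inequality, the fraction of pairs of $\delta$-close blocks is thus at least $1/(4M)\ge2\zeta$, where $\zeta=(\Lambda^{-d}/2)^m$.

Let $P$ be the empirical law of the blocks and $Q$ the product of its marginals. Take a continuous function $H$ of two blocks, with values in $[0,1]$, equal to 1 at distance up to $\delta$ and to 0 at distance beyond $2\delta$. Then
$$\iint H\,dP\,dP\ge2\zeta,\qquad\iint H\,dQ\,dQ\le\zeta.$$

Approximate $H$ within $\zeta/4$ on $[-1,1]^{2m}$ by a polynomial. Let $k$ be its degree and $\Sigma$ the sum of the moduli of its coefficients; both depend only on $d,\Lambda,\delta$. The two integrals of the polynomial differ by at least $\zeta/2$. Those of a monomial with exponents $(n,n')$ differ by at most $|\Gamma_n|+|\Gamma_{n'}|$. Hence $|\Gamma_n|\ge\zeta/4\Sigma$ for some $|n|\le k$, and Theorem 2(a) applies. ∎

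The hypothesis on pairs says that the signal does not concentrate on a few values. Some such condition is needed, since a two-valued observable on a horseshoe can reproduce coin tossing exactly.

For an inspiral one takes the state $(\rho,\dot\rho,z,\dot z,E,L_z)$, rescaled to the unit cube. If the equations of motion are Lipschitz on a bounded region containing the observed orbit, Gronwall's inequality supplies $\Lambda$. Dissipation therefore only adds two dimensions.

Frequency dependent noise is covered if it has finite memory. Suppose that the noise is stationary and that stretches more than $\ell$ steps apart are independent. Keeping every $(\ell+1)$th point gives data of the form (1). Theorem 2 and both corollaries then apply to the thinned series, with no further knowledge of the noise spectrum.

### 4.3. Chaos with a white spectrum

It remains to see whether the exponent $1/(2k)$ is optimal for $k>2$. Let $\omega_j$, $j\in\mathbb Z$, be independent symbols from a finite alphabet. Let $s_t=G_t(\omega)\in[-1,1]$, where
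$$|G_t(\omega)-G_t(\omega')|\le A\theta^r\quad\text{if }\omega,\omega'\text{ agree on }[t-r,t+r], \tag{14}$$
with $\theta<1$. A Lipschitz observable recorded at the successive returns of a horseshoe has this form.

**Theorem 4.** *Let the noise be Gaussian. Suppose that all joint moments of $(s_t)$ of total degree below $k$ equal those of an i.i.d. sequence $(s^*_t)$ in $[-1,1]$. Then, for every test and every $N$, the probabilities of claiming a detection on $s+\sigma\xi$ and on the i.i.d. series $s^*+\sigma\xi$ differ by at most*
$$\sqrt N\,(\sigma_0/\sigma)^k,$$
*where $\sigma_0$ depends only on $A$ and $\theta$.*

The proof is in Appendix C.

Suppose that the symbols are i.i.d. and $G_t=G_0\circ S^t$. Let $k$ be the lowest degree at which a joint moment fails to factorize. By the ergodic theorem, the corresponding $\Gamma_n$ has a non-zero limit for almost every orbit. Then Theorem 2 gives detection up to $cN^{1/(2k)}$, while Theorem 4 excludes it for $\sigma\gg N^{1/(2k)}$.

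As an example take $s_t=\cos(2\pi q^tx)$, with an integer $q\ge2$ and $x$ uniform on $[0,1]$. The symbols are the base $q$ digits of $x$. After expanding the cosines, a joint moment is a sum over the integer solutions of $\sum_aj_aq^a=0$ with $|j_a|\le n_a$.

In a non-zero solution the first non-zero $j_a$ is divisible by $q$, and another entry must be non-zero. This requires $|n|\ge q+1$, so all moments of lower degree factorize. On the other hand, $\mathbb Es_t^qs_{t+1}=2^{-q}$ while $\mathbb Es_{t+1}=0$.

Hence $k=q+1$, and the critical noise level is of order $N^{1/(2q+2)}$. For $q=2$, which is the fully chaotic logistic map, it is $N^{1/6}$. The example also shows that $k$ in Corollary 2 cannot be bounded uniformly over all systems.

## 5. Conclusions

We have shown that recalibrating $DET$, or averaging it over recurrence rates, cannot reach noise levels beyond order $N^{1/8}$. A single criterion based on smoothed recurrences controls false alarms and has the following thresholds in $\sigma$, or equivalently in $NS$.

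| Class of sources | The criterion works up to order | No test covers the class beyond order |
|---|---|---|
| Regular (quasiperiodic) orbits | $(N/\ln N)^{1/2}$ | $(N/\ln N)^{1/2}$ (classical) |
| Resolved orbits, including chaotic and inspiraling ones | $N^{1/4}$ | $N^{1/4+\eta}$, any $\eta>0$ |
| Hyperbolic maps with first correlation of order $k$ | $N^{1/(2k)}$ | $N^{1/(2k)}$ |

These results have limits. The constants are not optimized, so we claim no numerical threshold for the particular 2000-point series of Ref. [3]. The last column refers to Gaussian noise. Theorem 3 concerns the least favorable orbits of a horseshoe, and we have not verified its hypotheses for the MSM spacetime. Finally, a detection rules out only independent noise or, after thinning, noise of finite memory. Unknown noise with long memory, as expected in a real detector, requires further work.

## Appendix A. Proof of Theorem 1

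Divide the data by $\sigma$, and consider first a single recurrence rate $\varrho$. The quantity $C_l(\varepsilon)$ counts pairs of blocks of length $\mathcal N+l-1$ whose difference lies in $\varepsilon B_l$. Here $B_l$ is the unit ball of a norm, and it is symmetric under a change of sign of any coordinate. Overlapping blocks contribute $O(1/N)$.

Let $f$ be the density of $\xi-\xi'$, and let $f_N$ be the density of the difference of two independent rescaled values of $y^*$. Define
$$c_l(\varepsilon)=\int_{\varepsilon B_l}\prod_af(x_a)\,dx,$$
and define $c_{l,N}$ in the same way with $f_N$.

The density $f$ is triangular or Gaussian, so it is even and uniformly continuous, and $f''$ is a finite measure. Since $f_N\to f$ uniformly, polar coordinates show that $c_{l,N}\to c_l$ and $c'_{l,N}\to c_l'$ locally uniformly.

Let $c_1(\varepsilon_0)=\varrho=c_{1,N}(\varepsilon_N)$, and let $e_0>0$ be such that $(e_0,\dots,e_0)\in\mathbb R^{\mathcal N}$ has norm $\varepsilon_0$. Since $\varrho<1$, we have $f(e_0)>0$. Hence $c_1'(\varepsilon_0)>0$ and $\varepsilon_N\to\varepsilon_0$.

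*Means.* Two disjoint blocks whose rescaled signals differ by $u=O(1/\sigma)$ are counted with probability
$$H(u)=\int_{\varepsilon B_l}\prod_af(x_a-u_a)\,dx.$$
This function is even in each $u_a$. Therefore $\delta_aH=H-H|_{u_a=0}$ is obtained by replacing the $a$th factor by
$$\tfrac12\big[f(x_a+u_a)+f(x_a-u_a)-2f(x_a)\big],$$
whose $L^1$ norm is $O(u_a^2)$. It follows that $\delta_a\delta_bH=O(u_a^2u_b^2)$ for $a\ne b$. Switching on the coordinates one at a time gives
$$H(u)=H(0)+\sum_a\big[H(0,\dots,u_a,\dots,0)-H(0)\big]+O(\sigma^{-4}).$$
After averaging over pairs of blocks, the displayed terms depend only on the histogram of the signal. So for both $y$ and $y^*$,
$$\mathbb EC_l(\varepsilon)=c_{l,N}(\varepsilon)+O(\sigma^{-4}+N^{-1})=c_{l,N}(\varepsilon)+o(N^{-1/2}).$$

*Fluctuations.* Let $C_l^0$ be computed from $\xi$ alone at the threshold $\varepsilon_0$, and put $Z_l=\sqrt N\,[C_l^0-c_l(\varepsilon_0)]$. The difference $C_l(\varepsilon)-C_l^0$ is an average of $N^2$ bounded terms, each dependent on $O(N)$ others. As $\varepsilon\to\varepsilon_0$, a term with disjoint blocks is non-zero with probability $o(1)$. The variance of the difference is thus $o(1/N)$. For both series and any fixed $w$, we obtain
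$$\sqrt N\,\big[C_l(\varepsilon_N+w/\sqrt N)-c_{l,N}(\varepsilon_N)\big]=Z_l+w\,c_l'(\varepsilon_0)+o_P(1),$$
where $o_P(1)$ tends to zero in probability. By monotonicity in $w$, this holds uniformly on bounded intervals.

Tuning the recurrence rate gives $w=-Z_1/c_1'(\varepsilon_0)+o_P(1)$. By (5),
$$\sqrt N\,(DET-d_N)=\varrho^{-1}(2Z_2-Z_3-\lambda Z_1)+o_P(1), \tag{A.1}$$
where the non-random numbers $d_N$ and $\lambda$ are the same for $y$ and $y^*$.

*The limit law.* Let $h_l(x)=\mathbb P(x-\boldsymbol\xi'\in\varepsilon_0B_l)$, where $\boldsymbol\xi'$ is an independent noise block. Hoeffding's projection gives
$$Z_l=\frac2{\sqrt N}\sum_t\big[h_l(\xi_t,\dots,\xi_{t+\mathcal N+l-2})-c_l(\varepsilon_0)\big]+o_P(1).$$
By the central limit theorem for finitely dependent sequences, the average of (A.1) over the rates has the same Gaussian limit for both series. The theorem follows if this limit has positive variance, since the distribution functions then converge uniformly.

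Let $h=\sum_\varrho\varrho^{-1}h_3$ and $h^\sharp=(1-\mathbb E_{\rm first})(1-\mathbb E_{\rm last})h$, where the means are over the first and the last of the $\mathcal N+2$ arguments. The function $h^\sharp$ is orthogonal to every function that omits one of these two variables. It is therefore orthogonal to $h-h^\sharp$, to all other time shifts of $h$, and to all shifts of $h_1$ and $h_2$. So the limiting variance is at least a positive multiple of $\mathbb E(h^\sharp)^2$.

To see that $h^\sharp\ne0$, take the mixed difference of $h_3$ between the values $0$ and $\sqrt3$ of its first and last arguments. Condition on the inner coordinates of $\boldsymbol\xi'$. If the middle recurrence holds, the other two recurrences require the first and last differences to be at most some $r$ and $r'$ in modulus. The mixed difference is the mean of $a(r)a(r')$ restricted to this event, where
$$a(r)=\mathbb P(|\xi|\le r)-\mathbb P(|\xi-\sqrt3|\le r)\ge0.$$

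Set the inner arguments to $e_0/2$. With positive probability all inner differences lie slightly below $e_0$. Then the middle recurrence holds, and $r,r'$ are close to $e_0$, where $a>0$. The other rates contribute non-negative terms. Thus the continuous function $h$ has a non-zero mixed difference on the support of the noise, and $h^\sharp\ne0$. ∎

## Appendix B. Proof of Theorem 3

We construct a random orbit that cannot be told from noise. We may assume $\eta<1/2$. Let $L=\lceil\ln^2N\rceil$, and call a quantity *negligible* if it is $O(N^{-j})$ for every $j$. In particular, $\theta^L$ is negligible.

*The random orbit.* Put $\omega_j=0$ for $j<0$. From $j=0$ on, concatenate independent words
$$W=0^{2L+a}\,1^{2L+b}\,0^{2L},$$
where exponents denote repetition and $a,b$ are independent fair bits.

For a single word placed in a background of zeros, let $g_W(\tau)$ be the observable at time $\tau$ after the word starts. Let $\vartheta_0$ be the duration of this word for $a=b=0$. Inserting a symbol in the middle of a run of length at least $2L$ adds $T_0$ or $T_1$ to the duration, up to $O(L\theta^L)$. So, up to a negligible error, the duration of $W$ is
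$$\vartheta=\vartheta_0+aT_0+bT_1,$$
which is of order $L$. Let $\tau_i$ be the sum of $\vartheta$ over the first $i$ words.

Let $H$ be a smooth non-decreasing function equal to 0 for $\tau\le-1$ and to 1 for $\tau\ge0$. Define
$$e_W(\tau)=H(\tau)-H(\tau-\vartheta),\qquad \mu=\frac{\mathbb E\int e_Wg_W\,d\tau}{\mathbb E\vartheta},\qquad z_W=e_W\,(g_W-\mu),$$
$$\tilde s(\tau)=\sum_{i\ge1}z_{W_i}(\tau-\tau_{i-1}),\qquad\tilde s_t=\tilde s(t\Delta\tau).$$
The shifted windows $e_W$ are non-negative and sum to $H(\tau)$. Hence $|\mu|\le1$ and $|\tilde s|\le2$.

Each word has at least $2L$ zeros on either side, and $O(N)$ words are observed. Therefore $s_t-\mu-\tilde s_t$ is negligible, uniformly in $t\le N$ and in the words. Such a change of the signal has a negligible effect on the law of the data in total variation. It thus suffices to compare $\tilde s+\sigma\xi$ with $\sigma\xi$.

*Loss of phase memory.* The mean $M(\tau)=\mathbb E\tilde s(\tau)$ vanishes for $\tau\le-1$ and obeys
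$$M(\tau)=z(\tau)+\mathbb EM(\tau-\vartheta),\qquad z=\mathbb Ez_W. \tag{B.1}$$
By the choice of $\mu$ we have $\int z=0$. So $z$ has a smooth primitive $Y$ supported in $[-1,O(L)]$, and $Y$ and each of its derivatives are $O(L)$. Every Schwartz seminorm of the Fourier transform $\hat Y$ is then bounded by a power of $L$.

Put
$$\psi(\Omega)=\mathbb Ee^{-i\Omega\vartheta},\qquad B(\Omega)=\frac{1-\psi(\Omega)}{i\Omega}=\mathbb E\int_0^\vartheta e^{-i\Omega\tau}d\tau.$$
Each derivative of $B$ is bounded by a power of $L$. We claim that
$$|B(\Omega)|\ge cL^{-1}(1+|\Omega|)^{-2P-1}, \tag{B.2}$$
where $c$ denotes positive constants independent of $N$.

For $|\Omega|\le1/\max\vartheta$ this follows from $\mathrm{Re}\,B\ge\cos(1)\,\mathbb E\vartheta$. Otherwise write $\Omega T_a/2\pi=j_a+\delta_a$ for $a=0,1$, with $j_a$ the nearest integer. Then
$$|1-\psi|\ge1-|\cos\pi\delta_0\cos\pi\delta_1|\ge c\max(\delta_0^2,\delta_1^2).$$
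If $j_1=0$, then $\delta_1=\Omega T_1/2\pi$ and $|B|\ge c|\Omega|\ge c/L$. If $j_1\ne0$, the identity $j_1T_0/T_1-j_0=\delta_0-\delta_1T_0/T_1$ and (13) give $\max|\delta_a|\ge c|\Omega|^{-P}$. This proves (B.2).

Consequently $\hat Y/B$ is a Schwartz function whose seminorms are bounded by powers of $L$. Its inverse transform solves (B.1). The difference between this solution and $M$ solves the homogeneous equation and tends to zero at $-\infty$. Iterating that equation shows that the difference vanishes. Hence, for every $j$,
$$|M(\tau)|\le C_jL^{C_j}|\tau|^{-j}. \tag{B.3}$$

*The second moment.* Let $\mathcal F_t$ be generated by the words up to the first index $i$ with $\tau_i>t\Delta\tau+1$. This is a stopping index, $\tau_i=t\Delta\tau+O(L)$, and $\tilde s_t$ is $\mathcal F_t$-measurable. With $n=\lceil N^\eta\rceil$ and $N$ large,
$$\mathbb E(\tilde s_{t+n}\mid\mathcal F_t)=M\big((t+n)\Delta\tau-\tau_i\big),$$
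which is negligible by (B.3).

In Eq. (4) condition on the copy $\tilde s'$. Each product $\tilde s_t\tilde s_t'$ lies in $[-4,4]$, so the first $n$ terms contribute at most $4n/\sigma^2$ to the exponent. Split the other terms into $n$ residue classes modulo $n$, each with at most $N/n$ elements. Successive use of Hoeffding's lemma bounds the mean of $\exp(\lambda\sum\tilde s_t\tilde s'_t)$ over one class by
$$\exp\big[(N/n)(8\lambda^2+\lambda\cdot\text{negligible})\big].$$
Hölder's inequality over the classes, with $\lambda=n/\sigma^2$, gives
$$\ln(1+\chi^2)\le\frac{4n}{\sigma^2}+\frac{8Nn}{\sigma^4}+o(1)\to0.$$
By (3), the detection probability averaged over the random orbit is at most $\alpha+o(1)$. The same bound therefore holds for at least one orbit. ∎

## Appendix C. Proof of Theorem 4

We continue $1+\chi^2$ analytically in the signal amplitude and show that it has no zeros in a disc independent of $N$. The following lemma uses an induction of the type developed by Dobrushin and Barvinok [24].

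**Lemma.** *Consider independent finite-valued variables and finitely many complex functions $g_i$, each depending on a finite non-empty set $I_i$ of them. Let $b>0$ and $x_i\ge e^{b|I_i|}\sup|g_i|$. Suppose that $\sum_{i:\,j\in I_i}x_i\le\min(b/3,1/2)$ for every variable $j$. Then*
$$\prod_i(1-x_i)\le\Big|\mathbb E\prod_i(1+g_i)\Big|\le\prod_i(1+x_i).$$

*Proof.* Freezing a variable at any value preserves the hypotheses. We prove two statements, for all such families, by induction on the number of factors:

(i) including the factor $1+g_i$ multiplies the modulus of the mean by a number in $[1-x_i,1+x_i]$;

(ii) freezing one variable multiplies the modulus of the mean by at most $e^b$.

Statement (ii) is trivial for the empty product. Suppose it holds for a product $\Pi$ and its frozen versions. Freezing the variables of $I_i$ one at a time gives $|\mathbb Eg_i\Pi|\le x_i|\mathbb E\Pi|$, which is (i) with one more factor.

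For (ii), remove all factors with $j\in I_i$. The remaining mean is unaffected by freezing the variable $j$. Restoring the factors by (i), in both the frozen and the unfrozen product, bounds the ratio by $\prod(1+x_i)/(1-x_i)\le e^{3\sum x_i}\le e^b$. ∎

*Analytic continuation.* We shall take $\sigma_0\ge2$. The theorem is trivial for $\sigma<\sigma_0$, so let $\sigma\ge\sigma_0$. Let $p$ be the standard Gaussian density. For complex $|w|\le1$ put $q_w(y)=\mathbb E\,p(y-ws_1^*)$ and
$$J_w(a,a')=\int\frac{[p(y-wa)-q_w(y)]\,[p(y-wa')-q_w(y)]}{q_{1/\sigma}(y)}\,dy,$$
$$Z(w)=\mathbb E\prod_{t=1}^N\big[1+J_w(s_t,s'_t)\big],$$
where $s'$ is an independent copy of $s$. The denominator is kept at the physical value $w=1/\sigma$. At that value
$$1+J_w(a,a')=\int\frac{p(y-wa)\,p(y-wa')}{q_w(y)}\,dy,$$
so $Z(1/\sigma)=1+\chi^2$ for the two laws in the theorem.

For $|a|\le1$ and $|w|\le1$ we have
$$q_{1/\sigma}(y)\ge p(y)e^{-|y|-1/2},\qquad|\partial_ap(y-wa)|\le|w|(1+|y|)\,p(y)e^{|y|+1/2}.$$
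Hence $J_w$ is analytic in $w$. Its modulus and its Lipschitz constants in $a,a'$ are at most $C|w|^2$, with $C$ an absolute constant.

*Order of vanishing.* Expanding the product over non-empty sets $I$ of times gives
$$Z(w)-1=\sum_I\int\Big(\mathbb E\prod_{t\in I}[p(y_t-ws_t)-q_w(y_t)]\Big)^2\prod_{t\in I}\frac{dy_t}{q_{1/\sigma}(y_t)}.$$
The inner mean vanishes identically if $s$ is replaced by $s^*$. Its Taylor coefficients of order below $k$ involve only moments of degree below $k$, so they also vanish for $s$. Therefore $Z-1$ has a zero of order at least $2k$ at $w=0$.

*Absence of zeros.* Let $f_{t,r}$ be $J_w(s_t,s_t')$ evaluated after all symbols of $\omega$ and $\omega'$ outside $[t-r,t+r]$ are replaced by a fixed symbol. Put $f_{t,-1}=0$ and
$$1+g_{t,r}=\frac{1+f_{t,r}}{1+f_{t,r-1}}.$$
For small $|w|$ we have $1+J_w(s_t,s'_t)=\prod_{r\ge0}(1+g_{t,r})$. By (14), $|g_{t,r}|\le C'|w|^2\theta^r$ with $C'=C'(A,\theta)$.

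The function $g_{t,r}$ depends on $2r+1$ of the independent pairs $(\omega_j,\omega_j')$. Choose $b>0$ with $\theta e^{2b}<1$. The sum in the Lemma is then at most
$$C'|w|^2\sum_{r\ge0}(2r+1)\theta^re^{b(2r+1)}.$$
So the hypothesis of the Lemma holds for $|w|\le w_0$, where $w_0\le1$ depends only on $A$ and $\theta$.

For each $t$, the $x_{t,r}$ sum to at most $1/2$. Truncating the product in $r$ and passing to the limit, we obtain
$$2^{-N}\le|Z(w)|\le e^{N/2},\qquad|w|\le w_0.$$

*Conclusion.* The function $\ln Z$ is analytic in this disc, vanishes at $0$, and has real part at most $N/2$. The Borel–Carathéodory inequality gives $|\ln Z|\le N$ for $|w|\le w_0/2$. Since the zero at the origin has order at least $2k$, the Schwarz lemma yields
$$|\ln Z(w)|\le N\,(2|w|/w_0)^{2k},\qquad|w|\le w_0/2.$$
Setting $\sigma_0=2/w_0$ and $w=1/\sigma$, and using (3), proves the theorem. ∎
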